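# An elementary proof of the Kishimoto–Kumjian theorem on asymptotically inner automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Kumjian computed the group of approximately inner automorphisms modulo asymptotically inner ones for a simple unital AT algebra of real rank zero. We give a short proof from basic K-theory. It uses neither Elliott's classification, nor the Bratteli–Elliott–Evans–Kishimoto homotopy theorem, nor any earlier realization of Ext classes. Its geometric core is one lemma on unitary matrices over the circle, proved by following eigenvectors.

## 1. Introduction

### The theorem

Throughout, $A$ is a simple unital AT algebra as defined in [KK2]. Thus $A$ is the closure of an increasing union of unital subalgebras $A_n=B_n\otimes C(\mathbb T)$, $n\ge1$, with $B_n$ finite-dimensional. We write $\overline{\mathrm{Inn}}(A)$ for the group of approximately inner automorphisms. An automorphism belongs to $\mathrm{AInn}(A)$ if it is the pointwise limit of $\operatorname{Ad}u_t$, as $t\to\infty$, for a continuous path of unitaries $u_t\in A$.

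Let $\mathrm{Aff}$ be the Banach space of continuous real affine functions on the tracial states of $A$, and let $D:K_0(A)\to\mathrm{Aff}$ be the trace pairing. Put
$$G=K_*(A),\qquad H=K_*(SA).$$
These groups are $\mathbb Z/2$-graded, and all maps between graded groups will preserve degree. We use the standard identifications [RLL]:

- $H_1=K_0(A)$, where the loop $e^{2\pi itp}$ corresponds to $[p]$.
- $H_0=K_1(A)$, where $[W_t(1\oplus0)W_t^*]-[1\oplus0]$ corresponds to $[w]$ if $W_t$ is a unitary path from $1$ to $w\oplus w^*$.

We regard $D$ as a map on $H$ that vanishes on $H_0$.

An *order extension* $(E,R)$ is a graded extension of abelian groups
$$0\to H\to E\xrightarrow{q}G\to0,$$
together with a homomorphism $R:E\to\mathrm{Aff}$ that extends $D$ and vanishes on $E_0$. Isomorphisms are isomorphisms of extensions that preserve $R$. The isomorphism classes form a group under Baer sum, the maps $R$ being added. Separating odd and even parts, this group is by definition
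$$\mathcal E=\mathrm{OrderExt}(K_1(A),K_0(A))\oplus\mathrm{Ext}(K_0(A),K_1(A)).$$
The class of $(E,R)$ is zero exactly when $q$ has a splitting $\sigma$ with $R\sigma=0$.

For $\alpha\in\overline{\mathrm{Inn}}(A)$, the mapping torus
$$M_\alpha=\{f\in C([0,1],A):f(1)=\alpha(f(0))\}$$
is an extension of $A$ by $SA$. Since $\alpha$ acts trivially on K-theory, $E_\alpha=K_*(M_\alpha)$ is an extension of $G$ by $H$. For a piecewise smooth invertible matrix $f$ over $M_\alpha$, put
$$R_\alpha[f](\tau)=\frac1{2\pi i}\int_0^1(\tau\otimes\mathrm{Tr})\big(\dot f(t)f(t)^{-1}\big)\,dt .$$
This de la Harpe–Skandalis integral [HS] is additive under products. It vanishes on exponentials because $\tau\circ\alpha=\tau$, so it depends only on $[f]\in K_1(M_\alpha)$. It is real and extends $D$. Set $\tilde\eta(\alpha)=[(E_\alpha,R_\alpha)]$.

**Theorem.** *The map $\tilde\eta:\overline{\mathrm{Inn}}(A)\to\mathcal E$ is a homomorphism with kernel $\mathrm{AInn}(A)$. Its image consists of the classes with $R(E)\subset\overline{D(H)}$. If $A$ has real rank zero, then $\overline{D(H)}=\mathrm{Aff}$, so $\tilde\eta$ induces an isomorphism*
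$$\overline{\mathrm{Inn}}(A)/\mathrm{AInn}(A)\cong\mathrm{OrderExt}(K_1(A),K_0(A))\oplus\mathrm{Ext}(K_0(A),K_1(A)).$$

### Previous proofs

The displayed isomorphism is the main theorem of Kishimoto and Kumjian [KK2, Theorem 4.4]. Their proof relies on three substantial results:

- Elliott's classification [E], to present $A$ by specially chosen embeddings;
- the homotopy theorem of Bratteli, Elliott, Evans and Kishimoto [BEEK, 8.1];
- their earlier realization of the ordinary Ext classes [KK1].

It then corrects the implementing unitaries three times, and realizes rotation maps by a separate construction.

The theory was extended to tracial rank zero by Lin [L1] and Lin–Niu [LN], to tracial rank one by Lin [L2], and further by Gong–Lin–Niu [GLN]. These works rest on more general homotopy lemmas and classification theorems. For the theorem above, the original proof is the simplest earlier one I know.

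### What is new

The contribution is the proof. It uses none of the results just listed and no lemma of [KK2]. The extension beyond real rank zero comes at no cost, and in view of [L2] I claim no priority for it. There are three simplifications.

1. **One elementary lemma supplies both the unitaries and the homotopies.** Lemma 1 applies to any unitary over the circle with sufficiently dense eigenvalues, so the embeddings need no standard form. The homotopy lemmas of [BEEK] and their recent quantitative matrix version [DHK] also bound the length of the path. We need no such bound, and without it a general position argument suffices.
2. **One correction determines the kernel.** We match each implementing unitary directly to a fixed global splitting. This handles both K-groups and the rotation map at once.
3. **One construction determines the image.** It treats all order extensions alike. Baire's theorem ensures that the resulting endomorphisms are automorphisms.

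The plan of joining corrected unitaries, and of realizing a class by two infinite products, is from [KK2]. In Lemma 1, the winding number is that of Exel–Loring [EL] and the shift is Voiculescu's [V]. Eigenvalue separation over surfaces was used by Choi–Elliott [CE], and eigenvalue estimates along short paths by Bhatia–Holbrook [BH].

## 2. Almost commuting unitaries over the circle

View $C=C(\mathbb T,M_N)$ as the continuous functions of $s\in[0,1]$ with equal values at $0$ and $1$. For a unitary $w\in C$, let $\deg w$ be the winding number of $\det w$. This is its class in $K_1(C)=\mathbb Z$. For unitaries $w,z\in C$ with $\|[w,z]\|<1$, let $\omega(w,z)$ be the winding number of
$$t\mapsto\det\big((1-t)z+tw^*zw\big)(s),\qquad 0\le t\le1 .$$
It is independent of $s$ and locally constant in $(w,z)$.

**Lemma 1.** *Let $0<\varepsilon<1/2$ and let $k\ge1$ be an integer. Let $z\in C$ be a unitary such that, for every $s$, each open arc of length $\varepsilon$ contains at least $k$ eigenvalues of $z(s)$, counted with multiplicity.*

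*(a) For all integers $a,b$ with $|b|\le k$, there is a unitary $w\in C$ with $\|[w,z]\|<2\varepsilon$, $\deg w=a$ and $\omega(w,z)=b$.*

*(b) If a unitary $w\in C$ has $\|[w,z]\|<\varepsilon$ and $\deg w=\omega(w,z)=0$, then $w$ is joined to $1$ by a path of unitaries $w_t\in C$ with $\|[w_t,z]\|<5\varepsilon$.*

**Proof.** *General position.* A unitary matrix with a repeated eigenvalue is given by a complex 2-plane, a scalar on that plane, and a unitary on its complement. These data form a manifold of dimension
$$4(N-2)+1+(N-2)^2=N^2-3 .$$
Let $f$ be a smooth map from a circle or a cylinder into $U(N)$. The set of $g\in U(N)$ for which $gf$ somewhere has a repeated eigenvalue is then a smooth image of a manifold of dimension at most $N^2-1$. It has measure zero. So there are $g$ arbitrarily close to $1$ for which $gf$ has simple spectrum everywhere.

The hypotheses of the lemma are open conditions; for the one on arcs this follows from compactness. We may therefore assume that $z$ is smooth with simple spectrum everywhere, and that $w$ is smooth in (b). To absorb these perturbations, we prove the better bounds $\varepsilon$ in (a) and $4\varepsilon$ in (b).

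*Eigenframes.* Let $(z_t)_{0\le t\le1}$ be a unitary path in $C$ with $z_0=z$, such that every $z_t(s)$ has simple spectrum. The square $[0,1]^2$ is contractible. Hence there are continuous real functions $\theta_j(t,s)$, strictly increasing in $j\in\mathbb Z$, and continuous unit vectors $\xi_j(t,s)$ with
$$z_t\xi_j=e^{i\theta_j}\xi_j,\qquad\theta_{j+N}=\theta_j+2\pi,\qquad\xi_{j+N}=\xi_j .$$
Since $z_t(1)=z_t(0)$, there is an integer $r$ with $\theta_j(t,1)=\theta_{j+r}(t,0)$ for all $j,t$. Thus $\xi_{j+r}(t,0)=e^{i\psi_j(t)}\xi_j(t,1)$ for continuous real functions $\psi_j$, $j\in\mathbb Z/N$. Multiplying $\xi_j$ by $e^{is\psi_j(t)}$, we arrange that
$$\xi_j(t,1)=\xi_{j+r}(t,0).\tag{1}$$
The hypothesis on arcs gives $\theta_{j+k}-\theta_j<\varepsilon$ at $t=0$. Also, for every integer $b$,
$$\sum_{j=1}^N(\theta_{j+b}-\theta_j)=2\pi b.\tag{2}$$
For $1\le j\le N$, let $\gamma_j(s)$ multiply $\xi_j(0,s)$ by $e^{2\pi is}$ and fix its orthogonal complement. Then $\gamma_j\in C$ commutes with $z$ and has degree $1$.

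*Proof of (a).* Take the constant path $z_t=z$, and define $w$ by $w\xi_j=\xi_{j+b}$. By (1), $w\in C$. Since $w^*zw\,\xi_j=e^{i\theta_{j+b}}\xi_j$, we have $\|[w,z]\|<\varepsilon$, and (2) gives $\omega(w,z)=b$. Multiplying $w$ on the left by a power of $\gamma_1$ makes its degree $a$ without changing $w^*zw$.

*Proof of (b).* Write $w^*zw=ze^{ih}$ with $h$ smooth and self-adjoint, and $\|h\|<2\varepsilon$. Multiply the path $ze^{ith}$ by a generic constant $g$ close to $1$, and reconnect its ends to $z$ and $w^*zw$ by short geodesics. This gives a piecewise smooth unitary path $z_t$ from $z$ to $w^*zw$, of length less than $2\varepsilon$, with simple spectrum everywhere. Take its eigenframe.

Since $z_1(s)$ and $z_0(s)$ have the same spectrum, $\theta_j(1,s)=\theta_{j+b}(0,s)$ for some integer $b$. By (2), $b$ is the winding number of $t\mapsto\det z_t(s)$. The path $z_t$ stays in the open unit ball about $z$, which is convex and consists of invertibles. Hence $b=\omega(w,z)=0$.

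Define $v_t(s)\xi_j(t,s)=\xi_j(0,s)$. By (1), $v_t$ is a unitary path in $C$. It satisfies $v_0=1$ and, since $b=0$, also $v_1^*zv_1=w^*zw$. Differentiating the eigenvalue equation gives
$$|\partial_t\theta_j|=|\langle\dot z_t\xi_j,\xi_j\rangle|\le\|\dot z_t\| .$$
Therefore
$$\|v_t^*zv_t-z\|\le\max_{j,s}|\theta_j(t,s)-\theta_j(0,s)|+\|z_t-z\|<4\varepsilon .$$
The unitary $y=wv_1^*$ commutes with $z$ and has degree $0$. The path $yv_t$ joins $y$ to $w$ within the required bound. It remains to join $y$ to $1$.

In the frame $\xi_j(0,s)$, $y$ is diagonal, with entries $e^{i\varphi_j(s)}$ for continuous real functions $\varphi_j$, $j\in\mathbb Z/N$. By (1), $\varphi_j(1)=\varphi_{j+r}(0)+2\pi n_j$ with $n_j\in\mathbb Z$. So the functions $\varphi_j(s)-2\pi n_js$ are the entries of a diagonal self-adjoint element $h'\in C$, and
$$y=e^{ih'}\gamma_1^{n_1}\cdots\gamma_N^{n_N},\qquad\sum_jn_j=\deg y=0 .$$
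Shrink $h'$ to $0$. What remains is a product of factors $(\gamma_j\gamma_{j+1}^{-1})^{\pm1}$ with $1\le j<N$. Each is a based loop in $SU(2)$ acting on the span of $\xi_j$ and $\xi_{j+1}$. Since $SU(2)$ is simply connected, we can contract these factors through based loops, one at a time. On each such plane $z$ is within $\varepsilon$ of a scalar, so the commutator with $z$ stays below $2\varepsilon$. ∎

## 3. Lifting classes to the mapping torus

**Concatenation.** For $\alpha,\beta\in\overline{\mathrm{Inn}}(A)$, let
$$P=\{(f,g)\in M_\alpha\oplus M_\beta:f(0)=g(0)\}.$$
This is an extension of $A$ by $SA\oplus SA$ whose boundary maps vanish by naturality. By the five lemma, $K_*(P)=\{(e,e')\in E_\alpha\oplus E_\beta:qe=qe'\}$. Following the path $f$ by $\alpha\circ g$ defines a $*$-homomorphism $P\to M_{\alpha\beta}$. The induced homomorphism $(e,e')\mapsto e*e'$ satisfies
$$q(e*e')=qe,\qquad h*h'=h+h'\quad(h,h'\in H),\qquad R_{\alpha\beta}(e*e')=R_\alpha e+R_\beta e'.\tag{3}$$
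It therefore identifies the Baer sum of $(E_\alpha,R_\alpha)$ and $(E_\beta,R_\beta)$ with $(E_{\alpha\beta},R_{\alpha\beta})$. Thus $\tilde\eta$ is a homomorphism.

**Lifts.** To treat both degrees together, call a unitary matrix an *odd cycle*, and call a symmetry $1-2p$ an *even cycle*, with class $[p]$. Invertible matrices, self-adjoint in the even case, also define classes by polar decomposition. Elements of $A$ act diagonally on matrices over $A$.

Let $\alpha\in\overline{\mathrm{Inn}}(A)$, let $u\in A$ be unitary, and let $x\in M_k(A)$ be a cycle with
$$\delta:=\|uxu^*-\alpha(x)\|<1 .$$
Choose a unitary path $U_t\in M_2(A)$ from $1$ to a unitary of the form $u\oplus u'$, such as the usual rotation path to $u\oplus u^*$. Let $L_u(x)=L^\alpha_u(x)\in E_\alpha$ be the class of
$$f(t)=U_t\big(g(t)\oplus1\big)U_t^*,\qquad g(t)=(1-t)x+t\,u^*\alpha(x)u .$$
Then $qL_u(x)=[x]$. Another choice $U'$ conjugates $f-1$ by the partial isometry $U'(1\oplus0)U^*\in M_2(M_\alpha)$, whose initial projection supports $f-1$. So $L_u(x)$ does not depend on $U$. It is locally constant in $(u,x)$, additive under direct sums of cycles, and zero for $x=1$.

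For a unitary $w\in A$ with $\|[w,x]\|<1$, define the *Bott element*
$$\kappa(w,x)=L^{\mathrm{id}}_w(x)-L^{\mathrm{id}}_1(x)\in H .$$

**Lemma 2.** *(a) If $\delta\le1/2$, then $\|R_\alpha L_u(x)\|\le k\delta$.*

*(b) If $\delta+\|[w,x]\|<1$, then $L_{uw}(x)=L_u(x)+\kappa(w,x)$.*

**Proof.** (a) Only odd cycles matter. Take $U$ smooth. By the trace property, $\dot ff^{-1}$ and $\dot gg^{-1}$ have the same traces, and $\|\dot gg^{-1}\|\le\delta/(1-\delta)\le2\delta$.

(b) Let $U,W$ be paths chosen for $u,w$. On the unit square put
$$c(s,t)=(1-t)x+t\,w^*g(s)w,\qquad F(s,t)=\operatorname{Ad}(U_sW_t)\big(c(s,t)\oplus1\big).$$
Since $\|c(s,t)-x\|<1$, $F$ is invertible. It is self-adjoint if $x$ is even. The edge $s=0$ defines $L_w^{\mathrm{id}}(x)$, and the edge $t=1$ defines $L_u(x)$. The diagonal defines $L_{uw}(x)$, once $c(t,t)$ is straightened inside the open unit ball about $x$. The diagonal is homotopic, with fixed ends, to the concatenation of the two edges. Hence, by (3),
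$$L_{uw}(x)=L_w^{\mathrm{id}}(x)*L_u(x)=\kappa(w,x)+L_1^{\mathrm{id}}(x)*L_u(x).$$
The last term is $L_u(x)$, because $L_1^{\mathrm{id}}(x)$ is the class of a constant path. ∎

## 4. Unitaries that almost commute with $A_n$

Complex vector bundles over $\mathbb T$ are trivial, so $B_n$ is unitarily conjugate in $A_{n+1}$ to a subalgebra of $B_{n+1}$. Changing the tensor decompositions successively, we assume $B_n\subset B_{n+1}$.

Fix $n$. Choose a minimal projection $p_i$ in each simple summand of $B_n$. Let $z_i$ be the canonical unitary of $p_iA_np_i=C(\mathbb T)$. Let $X_n$ consist of the even cycles $1-2p_i$ and the odd cycles $z_i+1-p_i$. Their classes form a basis of $G_n=K_*(A_n)$. We suppress the natural maps $G_n\to G_m\to G$ from the notation.

For unital endomorphisms $\phi,\psi$ of $A$ that agree on $B_n$, put
$$d_n(\phi,\psi)=\max_{x\in X_n}\|\phi(x)-\psi(x)\| .$$
If they do not agree on $B_n$, put $d_n(\phi,\psi)=\infty$. Write $|w|_n=d_n(\operatorname{Ad}w,\mathrm{id})$, so that $d_n(\operatorname{Ad}uw,\operatorname{Ad}u)=|w|_n$. If $|w|_n<1$, define $\kappa_n(w):G_n\to H$ on the basis by $[x]\mapsto\kappa(w,x)$.

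**Proposition 3.** *Let $0<\varepsilon<1/2$.*

*(a) There is $c>0$ such that every homomorphism $b:G_n\to H$ with $\|Db[x]\|<c$ for all $x\in X_n$ equals $\kappa_n(w)$ for some unitary $w$ with $|w|_n<\varepsilon$.*

*(b) If $|w|_n<\varepsilon$ and $\kappa_n(w)=0$, then $w$ is joined to $1$ by a path of unitaries $w_t$ with $|w_t|_n<5\varepsilon$.*

**Proof.** The map $w\mapsto(wp_i)_i$ identifies $A\cap B_n'$ with $\bigoplus_ip_iAp_i$, and likewise for $A_m$ when $m\ge n$. Under it, $|w|_n=\max_i\|[wp_i,z_i]\|$.

Write $A_m=\bigoplus_lC(\mathbb T,M_{N_l})$. Describe $K_0(A_m)$ by vectors of ranks and $K_1(A_m)$ by vectors of degrees. For $w\in A_m\cap B_n'$, let $w_{il}$ and $z_{il}$ be the components of $wp_i$ and $z_i$ in the $l$-th summand of $p_iA_mp_i$.

*The Bott elements.* Let $w\in A_m$ be unitary with $|w|_n<1$. Use the rotation path $W_t$ from $1$ to $w\oplus w^*$. The loops defining $\kappa$ then lie over $A_m$, so they give classes in $K_*(SA_m)$, compatibly with increasing $m$. These classes are
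$$\kappa(w,1-2p_i)=(\deg w_{il})_l,\qquad\kappa(w,z_i+1-p_i)=(\omega(w_{il},z_{il}))_l .\tag{4}$$
Indeed, $W_t$ commutes with $p_i\oplus p_i$, so $[W_t(p_i\oplus0)W_t^*]-[p_i\oplus0]$ corresponds to $[wp_i+1-p_i]$. For the second formula, the isomorphism $K_1(SA_m)=K_0(A_m)$ is given by winding numbers of determinants, and conjugation by $W_t$ does not change determinants.

*Eigenvalues are spread out.* We claim:

> **(S)** For every $\rho>0$ there is $c>0$ such that, for all large $m$ and all $i,l,s$, each open arc of length $\rho$ contains at least $cN_l$ eigenvalues of $z_{il}(s)$.

Choose finitely many nonzero continuous functions $f:\mathbb T\to[0,1]$ such that each such arc contains the support of one of them. Each $f(z_i)\in p_iAp_i$ is nonzero. By simplicity and approximation, there are finitely many $a_\nu\in\bigcup_mA_m$ with $\sum_\nu a_\nu^*f(z_i)a_\nu\ge1$. For large $m$, evaluating at $s$ in the $l$-th summand and taking the trace gives
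$$N_l\le\Big(\sum_\nu\|a_\nu\|^2\Big)\operatorname{Tr}f(z_{il}(s)).$$
There are only finitely many pairs $(f,i)$, so (S) follows.

*Proof of (a).* Take $c$ from (S) with $\rho=\varepsilon/2$. Lift $b[1-2p_i]\in K_1(A)$ and $b[z_i+1-p_i]\in K_0(A)$ to some finite stage. Let $(a_{il})_l$ and $(b_{il})_l$ be the images of these lifts at stage $m$.

For large $m$ we have $|b_{il}|\le cN_l$ for all $i,l$. Otherwise, for some $i$ and infinitely many $m$, a tracial state of $A_m$ would have absolute value greater than $c$ on $(b_{il})_l$. Extend these to states of $A$. A weak\* cluster point would be a tracial state of $A$, contradicting $\|Db[z_i+1-p_i]\|<c$.

Now apply Lemma 1(a) to each $z_{il}$, with $\varepsilon/2$, $k=\lceil cN_l\rceil$ and the integers $a_{il},b_{il}$. By (4), the resulting unitaries $w_{il}$ define the required $w$.

*Proof of (b).* After moving $w$ along a short path, we may assume $w\in A_m\cap B_n'$. The vectors (4) vanish in $K_*(A)$, so they are zero for large $m$. By (S) with $\rho=\varepsilon$, Lemma 1(b) then applies to every pair $(w_{il},z_{il})$. ∎

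## 5. Proof of the theorem

### Choice of tolerances

For $n<m$ and $x\in X_n$, the class $[x]\in G_m$ is an integer combination of basis elements. So we can fix a homotopy of cycles over $A_m$ from $x\oplus y$ to $y'$, where $y,y'$ are direct sums of members of $X_m$ and copies of $1$.

Since $B_m$ and $X_m$ generate $A_m$, a sufficiently small bound on $d_m(\phi,\psi)$ makes $\phi-\psi$ as small as we like on a given compact set of matrices over $A_m$. We can therefore choose $\varepsilon_m\in(0,1/10)$ recursively so that
$$d_m(\phi,\psi)\le17\varepsilon_m\quad\Longrightarrow\quad d_n(\phi,\psi)\le2^{n-m}\varepsilon_n\quad\text{for all }n<m,\tag{5}$$
and so that the same hypothesis gives $\|\phi(\cdot)-\psi(\cdot)\|<1$ along the homotopies fixed at stage $m$.

If $d_m(\operatorname{Ad}u,\alpha)\le2\varepsilon_m$, define $L_{u,m}:G_m\to E_\alpha$ on the basis by $[x]\mapsto L_u(x)$. Additivity and homotopy invariance of $L_u$ give
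$$L_{u,m}[x]=L_u(x)\qquad\text{for all }x\in X_1\cup\dots\cup X_m.\tag{6}$$
Finally, let $c_n$ be the constant of Proposition 3(a) for $n$ and $\varepsilon_n$.

### The kernel

Suppose $\operatorname{Ad}u_t\to\alpha$ along a continuous path. For each cycle $x$, the class $L_{u_t}(x)$ is defined and constant for large $t$. Its eventual value is additive in $x$ and zero for $x=1$. It is also homotopy invariant, since the convergence is uniform on compact sets. So it defines a splitting $\sigma:G\to E_\alpha$. Lemma 2(a) gives $R_\alpha\sigma=0$, and hence $\tilde\eta(\alpha)=0$.

Conversely, let $\sigma:G\to E_\alpha$ be a splitting with $R_\alpha\sigma=0$. Given $n$, choose a unitary $v$ with
$$d_n(\operatorname{Ad}v,\alpha)<\min(c_n,\varepsilon_n).$$
This is possible because $\alpha$ is approximately inner, and close embeddings of $B_n$ are conjugate by a unitary close to $1$. The map $b=\sigma-L_{v,n}$ sends $G_n$ into $H$. By Lemma 2(a),
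$$\|Db[x]\|=\|R_\alpha L_v(x)\|<c_n\qquad(x\in X_n).$$
Proposition 3(a) gives $w$ with $|w|_n<\varepsilon_n$ and $\kappa_n(w)=b$. By Lemma 2(b), the unitary $u_n=vw$ satisfies
$$d_n(\operatorname{Ad}u_n,\alpha)<2\varepsilon_n,\qquad L_{u_n,n}=\sigma\ \text{ on }G_n .$$

By (5), $|u_n^*u_{n+1}|_n<3\varepsilon_n$. For $x\in X_n$, Lemma 2(b) and (6) give
$$\kappa(u_n^*u_{n+1},x)=L_{u_{n+1}}(x)-L_{u_n}(x)=\sigma[x]-\sigma[x]=0 .$$
Proposition 3(b) now joins $u_n$ to $u_{n+1}$ by a unitary path $(u_t)_{n\le t\le n+1}$ with $|u_n^*u_t|_n<15\varepsilon_n$. Along it, $d_n(\operatorname{Ad}u_t,\alpha)<17\varepsilon_n$. By (5), $d_j(\operatorname{Ad}u_t,\alpha)\to0$ as $t\to\infty$ for every fixed $j$. Thus $\alpha\in\mathrm{AInn}(A)$.

### The image

Let $e\in E_\alpha$ be odd, with $qe=[x]$. Then $e-L_u(x)\in H$, and Lemma 2(a) lets us make $R_\alpha L_u(x)$ arbitrarily small. Hence $R_\alpha(E_\alpha)\subset\overline{D(H)}$.

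Conversely, let $(E,R)$ satisfy $R(E)\subset\overline{D(H)}$. Since $G_m$ is free, the map $G_m\to G$ lifts to a homomorphism $\sigma_m:G_m\to E$. Subtracting elements of $H$ from its values on the basis makes $R\sigma_m$ as small as we like there. So we may assume
$$\|R\sigma_m[x]\|<2^{-m}c_n\qquad(x\in X_n,\ n\le m).\tag{7}$$
Then $b_n=\sigma_{n+1}-\sigma_n$ maps $G_n$ into $H$, and $\|Db_n[x]\|<c_n$ for $x\in X_n$. By Proposition 3(a), choose unitaries $w_n$ with
$$|w_n|_n<\varepsilon_n,\qquad\kappa_n(w_n)=b_n .$$

*Two automorphisms.* For $I\subset\mathbb N$, let $u^I_m$ be the product of the $w_n$ with $n\in I$ and $n<m$, with indices increasing from left to right. By (5), $|w_m|_n\le2^{n-m}\varepsilon_n$ for $m\ge n$. Hence $\operatorname{Ad}u_m^I$ converges pointwise to an isometric unital endomorphism $\alpha_I$, and
$$d_n(\operatorname{Ad}u^I_m,\alpha_I)\le2^{n-m+1}\varepsilon_n\qquad(m\ge n).\tag{8}$$
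The convergence is uniform in $I$. So for each $a\in A$, the map $I\mapsto\alpha_I(a)$ is continuous on the Cantor space of subsets of $\mathbb N$.

For $a$ in a countable dense subset of $A$ and $j\ge1$, the set
$$\{I:\operatorname{dist}(a,\alpha_I(A))<1/j\}$$
is therefore open. It is dense, because $\alpha_I$ is inner when $I$ is finite. By Baire's theorem, $\alpha_I$ is surjective for a comeagre set of $I$. Complementation is a homeomorphism, so there is a partition $\mathbb N=I\sqcup J$ such that both $\alpha_I$ and $\alpha_J$ lie in $\overline{\mathrm{Inn}}(A)$. Put $\alpha=\alpha_I\alpha_J$.

*The invariant of $\alpha$.* By (8) we may define lifts
$$\sigma'_m=L^{\alpha_I}_{u^I_m,m}*L^{\alpha_J}_{u^J_m,m}:G_m\to E_\alpha .$$
In passing from $n$ to $n+1$, exactly one of $u^I_n,u^J_n$ is multiplied by $w_n$. So (3), (6) and Lemma 2(b) give
$$\sigma'_{n+1}-\sigma'_n=\kappa_n(w_n)=b_n\quad\text{on }G_n .$$
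Consequently $E$ and $E_\alpha$ are both the inductive limit of the system
$$H\oplus G_n\to H\oplus G_{n+1},\qquad(h,g)\mapsto(h-b_ng,\ g),$$
through the maps $(h,g)\mapsto h+\sigma_ng$ and $(h,g)\mapsto h+\sigma'_ng$ respectively. This gives an isomorphism of extensions $\Phi:E\to E_\alpha$ with $\Phi\sigma_m=\sigma'_m$ for all $m$.

The map $R_\alpha\Phi-R$ vanishes on $H$, so it factors through $G$. For $x\in X_n$, its value on $[x]$ is
$$R_\alpha\sigma'_m[x]-R\sigma_m[x]\qquad\text{for every }m\ge n .$$
As $m\to\infty$, the first term tends to $0$ by (3), (6), (8) and Lemma 2(a). The second tends to $0$ by (7). These classes $[x]$ generate $G$, so $R_\alpha\Phi=R$. Thus $\tilde\eta(\alpha)=[(E,R)]$.

### Real rank zero

Let $g\in K_0(A)$ be represented by $(g_l)_l\in K_0(A_m)$, and let $\lambda\in\mathbb R$. The element $g'=(\lfloor\lambda g_l\rfloor)_l$ satisfies
$$\|Dg'-\lambda Dg\|\le\max_l1/N_l .$$
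By (S), for large $m$ each $z_{il}(s)$ has an eigenvalue in every arc of a prescribed length. Hence $\min_lN_l\to\infty$ as $m\to\infty$. It follows that $\overline{D(H)}$ contains the real span of $D(H)$.

By Hahn–Banach, the functions $\tau\mapsto\tau(a)$ with $a=a^*\in A$ are dense in $\mathrm{Aff}$. If $A$ has real rank zero, each such $a$ is a limit of real linear combinations of projections. Therefore $\overline{D(H)}=\mathrm{Aff}$, which completes the proof. ∎
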